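\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mF}{\mathbb F}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mR}{\mathbb R}
\newcommand{\mM}{\mathbb M}
\newcommand{\umF}{\underline{\mathbb F}}
\newcommand{\umZ}{\underline{\mathbb Z}}
\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\bxi}{\bar\xi}
\newcommand{\btau}{\bar\tau}
\newcommand{\tX}{\widetilde X}
\newcommand{\tF}{\widetilde F}
\DeclareMathOperator{\res}{res}

\title[Base spaces for $C_2$-integral Brown--Gitler spectra]
{Explicit Base Spaces for $C_2$-Integral Brown--Gitler Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

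\begin{document}

\begin{abstract}
A short proof is given of the theorem of Li, Petersen and Tatum that the weight
filtration of $H{\umF_2}_\star H\umZ$ is realized by $C_2$-equivariant Thom
spectra with pairings. The base spaces are explicit subspaces of a covering of a
labelled configuration space, and the pairings come from placing configurations
side by side. The proof needs no localization of spaces and no prior Thom
spectrum model for an Eilenberg--MacLane spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectra of Brown and Gitler \cite{BG73} realize the stages of the weight
filtration on the dual Steenrod algebra. Mahowald \cite{Mah77} described
$H\mF_2$ as a Thom spectrum over $\Omega^2S^3$ and proposed to obtain these
spectra from the May--Milgram filtration $F_0\subset F_1\subset\cdots$ of the
base. Integral versions, which filter $H\mZ$, appeared in his work on
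$bo$-resolutions \cite{Mah81}. Shimamoto \cite{Shi84} studied them and gave a
configuration space model for $\Omega^2S^3\langle3\rangle$. Cohen, Davis, Goerss
and Mahowald \cite{CDGM88} established their Thom spectrum model and their
pairings.

For the group $C_2$, with regular representation $\rho$, Behrens--Wilson
\cite{BW18} identified $H\umF_2$ with a Thom spectrum over
$\Omega^\rho S^{\rho+1}$, and Hahn--Wilson \cite{HW20} proved an integral
version. Li--Petersen--Tatum \cite{LPT23} adapted the argument of \cite{CDGM88}
to obtain $C_2$-equivariant integral Brown--Gitler spectra, which they later used
to split $ku_\mR\wedge ku_\mR$ \cite{LPT25}. This paper gives a simpler proof of
their theorem.

The natural base for the $n$th spectrum is the infinite cyclic cover of
$F_{2n+1}$. It does not come with pairings, because the product
$F_{2m+1}\times F_{2n+1}\to F_{2m+2n+2}$ lands one stage too high. In
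\cite{CDGM88} and \cite{LPT23} this is overcome by Bousfield localizing the
spaces and splitting a circle off $F_{2n+1}$, by induction over attaching maps.
That in turn calls for Thom spectra of $2$-complete spherical fibrations, and for
a model of the $2$-adic Eilenberg--MacLane spectrum over a localized base.

We take instead the infinite cyclic cover of $F_{2n}$, and discard all but one of
the sheets over its top stratum. The resulting spaces are closed under products
by inspection, and they carry an ordinary virtual vector bundle.

The homology calculation also becomes shorter. We do not use the equivariant
homology of $\Omega^\rho S^{\rho+1}$, a description of its fixed points,
Dyer--Lashof operations, or the Thom spectrum theorems mentioned above. Apart
from foundations, we quote three results: the Hu--Kriz description of the dual
Steenrod algebra, the nonequivariant homology of the spaces $F_k$, and the
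Smith--Floyd inequality.

Several ideas are borrowed. Our homology classes are modelled on those of
\cite[\S4]{BW18}, which are defined by norms and Dyer--Lashof operations (see
also \cite{Wil19,CGP25}). Testing a basis on underlying spectra and geometric
fixed points is the method of \cite[Lemma 2.8]{BW18}. Lemma \ref{lem:weight} is a
dual form of the classical description of Brown--Gitler modules by the vanishing
of conjugate Steenrod squares \cite{BG73}, and it uses the index shift familiar
from \cite{Mah81}.

\section{Statement of Theorems}

Let $\sigma$ be the sign representation, so that $\rho=1+\sigma$. Write
$\bH=H\umF_2$ and $\mM=\pi_\star\bH$, with the usual classes $a\in\mM_{-\sigma}$
and $u\in\mM_{1-\sigma}$. In terms of the conjugate Milnor generators,
\[
\cB:=\bH_\star H\umZ=\bH_\star H\umZ_2
=\mM[\bxi_i,\btau_i: i\geq1]/(\btau_i^2=a\btau_{i+1}+u\bxi_{i+1}),
\]
where $|\bxi_i|=(2^i-1)\rho$ and $|\btau_i|=(2^i-1)\rho+1$. Give $\bxi_i$ and
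$\btau_i$ weight $2^i$, and let weights add in products. The relations preserve
weight, so we may reserve the word \emph{monomial} for products containing each
$\btau_i$ at most once. The monomials form an $\mM$-basis. Let $W_n\subset\cB$ be
the span of the monomials of weight at most $2n$, and let $b_n$ be the number of
these monomials.

The main result is \cite[Theorem 6.1]{LPT23}, with the compatibility in (ii)
holding already for spectra.

\begin{thm*}[Theorem \ref{thm:main}]
There are $2$-complete $C_2$-spectra $B_0(n)$, for $n\geq0$, and maps
$g\colon B_0(n)\to H\umZ_2$ with the following properties.
\begin{itemize}
\item[(i)] The map $g_\star\colon\bH_\star B_0(n)\to\cB$ is injective with image
$W_n$.
\item[(ii)] There are maps $B_0(m)\wedge B_0(n)\to B_0(m+n)$ which $g$ carries to
the product of $H\umZ_2$, up to homotopy and hence in homology.
\end{itemize}
\end{thm*}

The spectrum $B_0(n)$ is the $2$-completion of a Thom spectrum over the space
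$A_n$ of the next theorem. Here $\cD$ is the little discs operad of $\rho$, and
$\tX$ is the infinite cyclic cover of the May--Milgram model of
$\Omega^\rho S^{\rho+1}$. Throughout, $H_*$ denotes nonequivariant mod $2$
homology, and the homology of spaces is unreduced.

\begin{thm*}[Theorem \ref{thm:base}]
There are $C_2$-subspaces $A_0\subset A_1\subset\cdots$ of $\tX$ such that the
operad action carries $\cD(2)\times A_m\times A_n$ into $A_{m+n}$, and both
$H_*(A_n)$ and $H_*(A_n^{C_2})$ have total dimension at most $b_n$.
\end{thm*}

\subsection{Structure of Argument}
Section \ref{sec:prelim} records the facts we quote and defines the bundle.
Section \ref{sec:base} constructs $A_n$ and proves Theorem \ref{thm:base}. In
Section \ref{sec:gen} we square the fundamental class of the circle repeatedly,
and obtain classes which map to $\bxi_i$ and $\btau_i$ modulo a square-zero
ideal. In Section \ref{sec:proof}, the dimension bound shows that products of
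these classes form a basis of $\bH_\star A_n$, and the coaction shows that their
images lie in $W_n$.

\section{Equivariant Preliminaries}\label{sec:prelim}

\subsection{The dual Steenrod algebra}\label{sub:steenrod}
We use the calculations of Hu--Kriz \cite[\S6, Theorem 6.41]{HK01}, written in
conjugate generators; for $\cB$ compare \cite[Theorem 3.8]{Orm11}. One has
$\mM=\mF_2[a,u]\oplus N$, where $N$ is a square-zero ideal with $\mF_2$-basis
$\theta/(a^iu^j)$, $i,j\geq0$, and $|\theta|=2\sigma-2$. In particular
$\mM_{1-\sigma}=\{0,u\}$, and $\mM$ vanishes in degrees $\sigma$, $\rho$ and
$\rho+1$.

The commutative $\mM$-algebra $\cA=\bH_\star\bH$ contains $\cB$ and is free over
it on $1$ and a class $\btau_0$ of degree $1$. Put $\bxi_0=1$. For $i\geq0$,
\begin{gather}
\btau_i^2=a\btau_{i+1}+u\bxi_{i+1},\qquad \eta_R(u)=u+a\btau_0,\label{eq:rel}\\
\psi(\bxi_i)=\sum_{j=0}^i\bxi_j\otimes\bxi_{i-j}^{2^j},\qquad
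\psi(\btau_i)=1\otimes\btau_i+\sum_{j=0}^i\btau_j\otimes\bxi_{i-j}^{2^j}.
\label{eq:coprod}
\end{gather}
We write $\equiv$ for congruence modulo the ideal $N\cA$. The quotient
$\cA/N\cA$ is free over $\mF_2[a,u]$ on the monomials.

The \emph{Chow degree} of a class in degree $i+j\sigma$ is $i-j$. The classes
$\bxi_i$, $\btau_i$, $a$, $u$ have Chow degrees $0$, $1$, $1$, $2$ respectively,
and $N$ lies in negative Chow degrees.

Let $\kappa\colon\cB\to\mM[z]$, with $|z|=\rho$, be the $\mM$-algebra map which
sends $\bxi_1$ to $z$ and all other generators to $0$. It detects weight in the
following sense.

\begin{lemma}\label{lem:weight}
Let $f\colon M\to\cB$ be a map of $\cA$-comodules. If every polynomial in
$\kappa f(M)$ has degree at most $n$ in $z$, then $f(M)\subset W_n$.
\end{lemma}

\begin{proof}
Consider the $\mM$-algebra map $\Psi=(1\otimes\kappa)\psi\colon\cB\to\cA[z]$.
Since $\Psi f=(1\otimes\kappa f)\psi$, every polynomial in $\Psi f(M)$ has degree
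at most $n$. By \eqref{eq:coprod}, for $i\geq1$,
\[
\Psi(\bxi_i)=\bxi_i+\bxi_{i-1}z^{2^{i-1}},\qquad
\Psi(\btau_i)=\btau_i+\btau_{i-1}z^{2^{i-1}}.
\]
So if $w$ is a monomial of weight $2k$, then $\Psi(w)$ has degree $k$, and its
leading coefficient is the monomial of $\cA$ obtained by lowering each index by
one. For fixed $k$ these leading coefficients are distinct, because the exponent
of $\bxi_1$ in $w$ is determined by $k$ and the other exponents. They are
therefore linearly independent over $\mM$. Hence $\Psi(y)$ has degree greater
than $n$ whenever $y\notin W_n$.
\end{proof}

\subsection{Restrictions, norms and fixed points}
We use the following standard facts. For (a) and (b), see \cite[\S\S2--3]{BW18}.
\begin{itemize}
\item[(a)] For a $C_2$-space $Y$, the restriction
$\res\colon\bH_{i+j\sigma}Y\to H_{i+j}Y$ respects products and takes values in
the $C_2$-invariant classes. Its kernel consists of the multiples of $a$, and
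$\res(u)=1$. Each $y\in H_kY$ has a \emph{norm} in $\bH_{k\rho}(Y\times Y)$,
where $C_2$ acts just by swapping the factors, and the norm restricts to
$y\times y$.
\item[(b)] Geometric fixed points satisfy
$\pi_*\Phi^{C_2}(\bH\wedge Y_+)\cong\mF_2[u/a]\otimes H_*(Y^{C_2})$, as modules
over $\pi_*\Phi^{C_2}\bH=\mF_2[u/a]$.
\item[(c)] (Smith--Floyd; see \cite[Chapter III]{Bre72}.) If $Y$ is a
finite-dimensional $C_2$-CW complex, then $\dim H_*(Y^{C_2})\leq\dim H_*(Y)$.
\item[(d)] If $T$ is a connective $C_2$-spectrum and $R$ is an abelian group,
then homotopy classes of maps $T\to H\underline R$ correspond bijectively to
$C_2$-invariant homomorphisms $f\colon\pi_0^eT\to R$ on the underlying $\pi_0$.
Indeed, they correspond to maps of Mackey functors
$\underline\pi_0T\to\underline R$, and these are exactly the pairs
$(f,f\circ\res)$.
\end{itemize}

\subsection{The May--Milgram filtration and its cover}
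Let $\cD(k)$ be the space of ordered families of $k$ disjoint little discs in the
unit disc of $\rho$, with $C_2$ acting by reflection. Set
\[
X=\Big(\coprod_{k\geq0}\cD(k)\times_{\Sigma_k}[0,1]^k\Big)\Big/\sim,
\]
where a disc labelled $0$ or $1$ is deleted. Let $F_k\subset X$ consist of the
configurations of at most $k$ discs. Then $F_1$ is equivalent to the circle
$S^1=\mR/\mZ$ with trivial action. Shrinking the labels to $0$ shows that $X$ and
$X^{C_2}$ are path connected.

The space $X$ is the free $\cD$-algebra on the based space $S^1$, and the natural
map of $\cD$-algebras $X\to\Omega^\rho S^{\rho+1}$ is an equivalence
\cite{RS00,GM17}. By the \emph{product} in a $\cD$-algebra we mean the $C_2$-map
given by a fixed pair of discs centred on the axis of reflection. Put
$V_k=H_*(F_k,F_{k-1})$. The nonequivariant calculation that we need is the ring
isomorphism \cite[Part III]{CLM76}
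\begin{equation}\label{eq:cohen}
\bigoplus_{k\geq0}V_k\cong\mF_2[x_0,x_1,x_2,\dots],\qquad x_i\in V_{2^i},
\end{equation}
in which $x_0$ is the fundamental class of $F_1$.

Adding the labels gives a map $r\colon X\to\mR/\mZ$. Define
\[
\tX=\{(x,s)\in X\times\mR : r(x)=s \bmod \mZ\},
\]
and let $\tF_k$ be the preimage of $F_k$ in $\tX$. We let $\cD$ act on $\mR$ by
addition, so that $\tX\to X$ is a map of $\cD$-algebras. The restriction of $r$
to $F_1$ is an equivalence, so $\tF_1$ is equivariantly contractible. Since
$\pi_1X=\pi_3S^3=\mZ$, it also follows that the underlying space of $\tX$ is
simply connected.

\subsection{Thom spectra and orientations}\label{sub:thom}
Let $L$ be the M\"obius bundle over $S^1$ with trivial action. The space
$\Omega^\infty KO_{C_2}$ is a $\rho$-fold loop space, so the class
\[
\sigma\otimes L-\sigma\in\widetilde{KO}_{C_2}(S^1)
\]
extends to a map of $\cD$-algebras $\mu\colon X\to\Omega^\infty KO_{C_2}$. The
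factor $\sigma$ is needed; see Remark \ref{rmk:twist}.

For a $C_2$-space $Y$ over $X$, let $Y^\mu$ be the Thom spectrum
\cite[Chapter X]{LMS86}. Every map from an orbit to $X$ is homotopic to the
constant map, so $Y^\mu$ has one cell of the same type and dimension for each
cell of $Y$. In particular it is connective. Since $\mu$ takes products to
Whitney sums up to a based homotopy, which we fix, $X^\mu$ and $\tX^\mu$ have
compatible products.

The group $\pi_0^e$ of a Thom spectrum over a connected base is generated by the
fibre over the base point. It is $\mZ$ for an orientable bundle and $\mZ/2$
otherwise. By (d), there are unique maps
\[
U\colon X^\mu\to\bH,\qquad g\colon\tX^\mu\to H\umZ
\]
which restrict to the unit on this fibre. The uniqueness in (d) also shows that
both maps respect products up to homotopy, and that $g$ reduces modulo $2$ to the
pullback of $U$.

The Thom diagonal and $U$ give a natural map of $\bH$-modules
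$\bH\wedge Y^\mu\to\bH\wedge Y_+$. It is an equivalence for orbits, and hence for
all $Y$. We use this Thom isomorphism to identify $\bH_\star Y^\mu$ with
$\bH_\star Y$. Then $U$ induces $\mM$-linear maps
\[
\gamma\colon\bH_\star Y\to\cA,
\]
which are natural in $Y$ and respect products. If $Y\subset\tX$, then
$\gamma=g_\star$ takes values in $\cB$.

\section{A multiplicative filtration}\label{sec:base}

Let $(x,s)\in\tX$, and write $x$ as a configuration of $k$ discs with labels
$s_1,\dots,s_k$ in the open interval $(0,1)$. Call $k$ the \emph{size} of
$(x,s)$, and call the integer $s-(s_1+\dots+s_k)$ its \emph{sheet}. Define
\[
A_n=\tF_{2n-1}\cup\{\text{points of size $2n$ and sheet $0$}\}.
\]
Thus $A_0$ is the base point, and $A_n\subset\tF_{2n}\subset A_{n+1}$.

The space $\tF_k$ is obtained from $\tF_{k-1}$ by attaching, along its boundary,
one copy of the disc bundle $\cD(k)\times_{\Sigma_k}[0,1]^k$ for each sheet. To
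form $A_n$ we attach only one copy at the last stage. Each $\cD(k)$ is
$(C_2\times\Sigma_k)$-equivalent to the manifold of configurations of $k$ points
in $\rho$. Hence $A_n$ has the homotopy type of a finite-dimensional $C_2$-CW
complex.

\begin{theorem}\label{thm:base}
The operad action carries $\cD(2)\times A_m\times A_n$ into $A_{m+n}$, and
\[
\dim H_*(A_n^{C_2})\leq\dim H_*(A_n)\leq b_n.
\]
\end{theorem}

\begin{proof}
Sizes and sheets both add under the operad action. Combining a point of $A_m$
with a point of $A_n$ therefore gives size at most $2m+2n$. If equality holds,
then both points have maximal size, so both have sheet $0$. This proves the first
claim.

The filtration of $\tX$ by size gives a multiplicative spectral sequence in mod
$2$ homology. Recording sheet $j$ by $q^j$, we have $E^1_k=V_k[q^{\pm1}]$. The
class $x_0$ is represented by a path from $(*,0)$ to $(*,1)$, so $d^1x_0=1+q$. By
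\eqref{eq:cohen}, multiplication by $x_0$ is an isomorphism
$E^1_{2j}\to E^1_{2j+1}$. We claim that
\[
d^1y=0\quad\text{and}\quad d^1(x_0y)=(1+q)y\qquad\text{for all }y\in E^1_{2j}.
\]
The first formula is clear for $j=0$, and for each $j$ it implies the second by
the Leibniz rule. The second shows that $d^1$ is injective on $E^1_{2j+1}$. Since
$d^1d^1=0$, this gives the first formula for $j+1$, and the claim follows.

The $E^1$-term for $A_n$ is the subcomplex
$V_{2n}\oplus\bigoplus_{k<2n}V_k[q^{\pm1}]$. By the claim, its homology is
\begin{equation}\label{eq:E2}
V_0\oplus V_2\oplus\dots\oplus V_{2n}.
\end{equation}
The substitution $\bxi_i\mapsto x_{i-1}^2$, $\btau_i\mapsto x_i$ is a bijection
from the monomials of weight $2j$ in $\cB$ to the monomial basis of $V_{2j}$. So
\eqref{eq:E2} has dimension $b_n$, and $\dim H_*(A_n)\leq b_n$. The remaining
inequality is (c).
\end{proof}

\section{Lifting the Milnor generators}\label{sec:gen}

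Let $t_0\in\bH_1F_1$ be the fundamental class, so that
$\bH_\star F_1=\mM\{1,t_0\}$.

\begin{lemma}\label{lem:t0}
We have $\gamma(t_0)\equiv\btau_0$.
\end{lemma}

\begin{proof}
The spectrum $\Sigma^\sigma F_1^\mu$ is the suspension spectrum of the Thom space
of $\sigma\otimes L$. Composing the zero section with the stable splitting
$S^1\to S^1_+$ gives a class $y\in\pi_{1-\sigma}F_1^\mu$. After the fibre over
the base point is collapsed, the zero section becomes
$a\colon S^1\to S^{1+\sigma}$. So the Hurewicz image of $y$ is $at_0$ or
$u+at_0$. Nonequivariantly the zero section is $\mR P^1\subset\mR P^2$, which is
nonzero in mod $2$ homology. Since $at_0$ restricts to zero, the Hurewicz image
is $u+at_0$.

Applying $U$ gives $u+a\gamma(t_0)=\eta_R(Uy)$, where $Uy\in\{0,u\}$. The left
side is nonzero because $a$ does not divide $u$ in $\cA$. So it equals
$u+a\btau_0$ by \eqref{eq:rel}, and we may cancel $a$ in $\cA/N\cA$.
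\end{proof}

\begin{lemma}\label{lem:square}
Let $(Y,Z)$ be $(F_1,F_2)$ or $(A_n,A_{2n})$. Suppose that $t\in\bH_\star Y$ has
degree $|\btau_i|$ and that $\gamma(t)\equiv\btau_i$. Then there are homogeneous
classes $e',t'\in\bH_\star Z$ with $\gamma(e')\equiv\bxi_{i+1}$ and
$\gamma(t')\equiv\btau_{i+1}$.
\end{lemma}

\begin{proof}
Choose a pair of discs $v\in\cD(2)$ which are exchanged by the reflection, and
write $y\mapsto\bar y$ for the involution of $Y$. The map
\[
Y\times Y\to Z,\qquad (y,y')\mapsto v(y,\bar y'),
\]
is equivariant for the swap action. Let $e'$ be the image under this map of the
norm of $\res(t)$. Its degree is $(2^{i+1}-1)\rho=|\bxi_{i+1}|$. Since $\cD(2)$
is connected and $\res(t)$ is invariant, $\res(e')=\res(t^2)$. Thus $t^2+ue'$
restricts to zero, and by (a) there is a class $t'$ of degree $|\btau_{i+1}|$
with
\[
t^2=at'+ue'.
\]
Applying $\gamma$ and comparing with \eqref{eq:rel}, we obtain
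\[
u\big(\gamma(e')+\bxi_{i+1}\big)\equiv a\big(\gamma(t')+\btau_{i+1}\big).
\]
The class $\gamma(e')+\bxi_{i+1}$ has Chow degree $0$, so in $\cA/N\cA$ it is a
sum of monomials with coefficients in $\mF_2$. Its product with $u$ is divisible
by $a$, so it is zero there. Cancelling $a$ now gives
$\gamma(t')\equiv\btau_{i+1}$.
\end{proof}

\begin{proposition}\label{prop:gen}
For $i\geq1$ there are homogeneous classes $e_i,t_i\in\bH_\star A_{2^{i-1}}$ with
$\gamma(e_i)\equiv\bxi_i$ and $\gamma(t_i)\equiv\btau_i$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:square} and induction, it suffices to treat $i=1$. The two
lemmas provide classes in $\bH_\star F_2$ with the required images, in degrees
$\rho$ and $\rho+1$. We show that they lift to $A_1$. The composite
$A_1\to F_2\to F_2/F_1$ collapses the equivariantly contractible subspace
$\tF_1$, so it is an equivalence. Hence $\bH_\star F_2$ is spanned by the images
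of $\bH_\star A_1$ and $\bH_\star F_1$. Finally,
$\bH_\star F_1=\mM\{1,t_0\}$ vanishes in degrees $\rho$ and $\rho+1$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Let $w\in\cB$ be a monomial of weight at most $2n$. Replace each $\bxi_i$ in $w$
by $e_i$ and each $\btau_i$ by $t_i$, and multiply with any order and bracketing.
By Theorem \ref{thm:base} this defines a class $[w]\in\bH_\star A_n$, and by
Proposition \ref{prop:gen},
\begin{equation}\label{eq:cong}
\gamma[w]\equiv w.
\end{equation}

\begin{proposition}\label{prop:basis}
The $b_n$ classes $[w]$ form an $\mM$-basis of $\bH_\star A_n$.
\end{proposition}

\begin{proof}
Let $P=\bigvee_w\Sigma^{|w|}\bH$, and consider the maps of $\bH$-modules
\[
P\longrightarrow\bH\wedge A_{n+}\simeq\bH\wedge A_n^\mu
\xrightarrow{\ 1\wedge g\ }\bH\wedge H\umZ\longrightarrow P.
\]
The first is given by the classes $[w]$. The last is the projection of the free
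module $\bH\wedge H\umZ$ onto the summands indexed by monomials of weight at most
$2n$. By \eqref{eq:cong}, the matrix of the composite is the identity modulo $N$.
It is invertible because $N^2=0$. So $\bH\wedge A_{n+}\simeq P\vee C$ for some
$\bH$-module $C$.

The underlying homotopy of $P$ has dimension $b_n$, and that of
$\bH\wedge A_{n+}$ has dimension at most $b_n$ by Theorem \ref{thm:base}. So the
underlying spectrum of $C$ is trivial. Likewise $\pi_*\Phi^{C_2}P$ is free of
rank $b_n$ over $\mF_2[u/a]$, while $\pi_*\Phi^{C_2}(\bH\wedge A_{n+})$ is free
of rank at most $b_n$, by (b) and Theorem \ref{thm:base}. Thus
$\pi_*\Phi^{C_2}C$ is torsion free of rank zero, and so it vanishes. Therefore
$C\simeq0$.
\end{proof}

Define $B_0(n)$ to be the $2$-completion of $A_n^\mu$. Completing the restriction
of $g$ gives a map $g\colon B_0(n)\to H\umZ_2$.

\begin{theorem}\label{thm:main}
Let $m,n\geq0$.
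\begin{itemize}
\item[(i)] The map $g_\star\colon\bH_\star B_0(n)\to\cB$ is injective with image
$W_n$.
\item[(ii)] There are maps $B_0(m)\wedge B_0(n)\to B_0(m+n)$ which $g$ carries to
the product of $H\umZ_2$, up to homotopy and hence in homology.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Multiplication by $2$ is invertible on the fibre of a $2$-completion map and
null on $\bH$. So completion does not change $\bH$-homology, and we may identify
the comodule map $g_\star$ with $\gamma\colon\bH_\star A_n\to\cB$.

The classes $\kappa(\gamma(e_i)+\bxi_i)$ and $\kappa(\gamma(t_i)+\btau_i)$ lie in
$N[z]$ and have Chow degrees $0$ and $1$. They vanish, because $N[z]$ lies in
negative Chow degrees. Since $\kappa$ and $\gamma$ respect products,
$\kappa\gamma[w]=\kappa(w)$, which is either $0$ or $z^k$ with $k\leq n$. By
Proposition \ref{prop:basis} and Lemma \ref{lem:weight}, the image of $g_\star$
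lies in $W_n$. In the bases $\{[w]\}$ and $\{w\}$, the matrix of
$g_\star\colon\bH_\star B_0(n)\to W_n$ is the identity modulo $N$, so it is
invertible.

(ii) By Theorem \ref{thm:base}, the product of $\tX^\mu$ restricts to maps
$A_m^\mu\wedge A_n^\mu\to A_{m+n}^\mu$. By \S\ref{sub:thom}, $g$ carries them to
the product of $H\umZ$. The map
$A_m^\mu\wedge A_n^\mu\to B_0(m)\wedge B_0(n)$ is an equivalence modulo $2$, so
it induces a bijection on homotopy classes of maps into any $2$-complete
spectrum. The target $B_0(m+n)$ gives the pairing, and the target $H\umZ_2$ gives
the compatibility.
\end{proof}

\begin{rmk}
Versions of the two intermediate theorems of \cite{LPT23} now follow. First,
passing to the union over $n$ shows that $g\colon\tX^\mu\to H\umZ$ is an
$\bH$-equivalence of connective spectra. It is therefore an equivalence after
$2$-completion; compare \cite[Theorem 4.1]{LPT23}.

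Second, the $E^2$-term for $\tF_{2n+1}$ is also \eqref{eq:E2}, so the inclusion
$A_n\subset\tF_{2n+1}$ is an $H_*$-isomorphism. Let $\phi\colon A_n\to F_{2n}$ be
the projection, and consider
\[
S^1\times A_n\xrightarrow{\ 1\times\phi\ }F_1\times F_{2n}
\longrightarrow F_{2n+1}.
\]
Up to homotopy this is a map over $S^1$, because $r\phi$ lifts to $\mR$. On
infinite cyclic covers it is equivalent to the inclusion above. So it is an
$H_*$-isomorphism by the Wang sequence, and the same holds on fixed points by (c)
applied to its mapping cone. After localization it becomes the product
decomposition of \cite[Theorem 5.1]{LPT23}. In particular, the base space used
there is the localization of $A_n$.
\end{rmk}

\begin{rmk}\label{rmk:twist}
Over the circle, the bundles of \cite{BW18} and \cite{LPT23} correspond to $L-1$,
whereas ours is $\sigma\otimes(L-1)$. The two agree nonequivariantly, but the
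choice affects (i). The Thom spectrum of $L-1$ is the cofibre of $2$, and $2$ is
detected by $h_0+ah_1$ in the $C_2$-equivariant Adams spectral sequence
\cite[\S11]{GHIR20}. For that bundle one has
$\gamma(t_0)\equiv\btau_0+a\bxi_1$, and the proof of Lemma \ref{lem:square} gives
$\gamma(t_1)\equiv\btau_1+a\bxi_1^2$. Since $\bxi_1^2$ has weight $4$, the image
of $\bH_\star A_1$ would not lie in $W_1$. The factor $\sigma$ removes this term.
\end{rmk}

\end{document}
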